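\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\newtheorem{introconj}[introthm]{Conjecture}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\T}{\mathbb T}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Gal}{Gal}
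\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Variation with the slope]{Heegner points and the variation of anticyclotomic $p$-adic $L$-functions with the slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Mazur's conjecture on Heegner points when the modular form and the anticyclotomic character vary together. Fix a nebentypus and an anticyclotomic character of the same order $p^n$, and a residual system of Hecke eigenvalues whose $\lambda$-invariant and slope multiplicities are small compared with $p$. Among the roughly $p^n$ corresponding eigenforms of weight two, we show that the number whose Rankin--Selberg $L$-function does not have a simple central zero is at most a fixed power of $n$. The proof compares the $p$-adic $L$-functions on branches of the eigencurve whose slopes are $p$-adically close.
\end{abstract}

\maketitle
\tableofcontents

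\section*{Introduction}

Following Emerton--Pollack--Weston \cite{EPW}, Castella--Kim--Longo \cite{CKL} studied the anticyclotomic Iwasawa invariants of the members of a Hida family by means of a two-variable $p$-adic $L$-function. Since its $\mu$-invariant vanishes, each member has only finitely many vanishing twists. This does not say what happens when the member and the twist vary together. In this paper we consider that question in the indefinite setting, where it concerns Heegner points.

Let $p>3$ be a prime, let $N$ be a positive integer prime to $p$, and let $K$ be an imaginary quadratic field with $\cO_K^\times=\{\pm1\}$ in which every prime dividing $Np$ splits. Let $\Gamma$ be the Galois group of the anticyclotomic $\Z_p$-extension of $K$. Fix embeddings of $\overline\Q$ into $\mathbf C$ and $\mathbf C_p$.

Let $\psi$ be a character of $\Z_p^\times$ of order $p^n$, and let $\psi^{1/2}$ be its square root of $p$-power order. To a normalized eigenform $f=\sum a_jq^j$ in $S_2(\Gamma_0(N)\cap\Gamma_1(p^{n+1}),\psi)$ we attach the self-dual twist
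\[
f^\dagger:=\sum_{p\nmid j}\psi^{-1/2}(j)a_jq^j\in S_2(\Gamma_0(Np^{2n+2})).
\]
For a finite order character $\chi$ of $\Gamma$, let $L(f^\dagger/K,\chi,s)$ be the Rankin--Selberg $L$-function of $\chi$ and the newform associated with $f^\dagger$. Its sign is $-1$, and it is natural to expect the following.

\begin{introconj}\label{conj}
As $f$ runs over the weight two members of a Hida family of tame level $N$, with trivial character and without complex multiplication, and $\chi$ runs over the finite order characters of $\Gamma$, we have
\[
\ord_{s=1}L(f^\dagger/K,\chi,s)=1
\]
for all but finitely many pairs $(f,\chi)$.
\end{introconj}

The case of fixed $f$ is Mazur's conjecture, the subject of the work of Cornut and Vatsal \cite{Cor,Vat,CV}. The case $\chi=1$ is a form of Howard's horizontal nonvanishing conjecture \cite{How}. Given the vanishing of the $\mu$-invariant, the Weierstrass preparation theorem disposes of the pairs for which the order of $\chi$ is much larger than that of $\psi$. It gives no information once the two orders are equal, because the values of $\chi$ then lie in the field of coefficients of $f$. This is the range that we treat, and we do so for forms of all slopes.

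Let $\m$ be a maximal ideal of the Hecke algebra generated by the self-dual Hecke operators of index prime to $p$ (see \S\ref{subsec:hecke}), and let $\cH(\m,\psi)$ be the set of eigenforms $f$ as above which belong to $\m$. Unless it is empty for all large $n$, this set has $\asymp p^n$ elements. Two invariants of $\m$ enter our results:
\begin{itemize}
\item the $\lambda$-invariant $\lambda(\m)$ of the reduction modulo $\m$ of the square-root $p$-adic $L$-function of Bertolini--Darmon--Prasanna \cite{BDP} (see Definition~\ref{def:L});
\item the largest multiplicity $d(\m)$ of a slope of $U_p$ on the $\m$-part of the overconvergent cusp forms of weight two and nebentypus $\psi$. For $n$ large, this is finite and independent of $\psi$.
\end{itemize}

\begin{ass}[S]
We have $\lambda(\m)\,d(\m)<2p$.
\end{ass}

\begin{introthm}\label{thmA}
Suppose that $\m$ satisfies Assumption~{\rm(S)}, and put $e:=\lfloor\lambda(\m)d(\m)/2\rfloor$. There is a constant $C$ such that, for every $n\geqslant1$, every $\psi$ of order $p^n$, and every character $\chi$ of $\Gamma$ of finite order at least $p^n$, we have
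\[
\#\bigl\{f\in\cH(\m,\psi)\;:\;\ord_{s=1}L(f^\dagger/K,\chi,s)\neq1\bigr\}\leqslant C\,n^{e-1}.
\]
\end{introthm}

Thus the number of exceptions is at most a power of the logarithm of the size of the family. There is no average over $\psi$ or $\chi$, and the conductors of these $L$-functions are in general about the fourth power of the number of forms. Since vanishing is preserved by Galois conjugation, we deduce a criterion for individual forms.

\begin{introcor}\label{corA}
Suppose that every $\m$ with $d(\m)>0$ satisfies Assumption~{\rm(S)}. There is a constant $C$ with the following property. If $f$ has nebentypus $\psi$ of order $p^n>1$ and $[\Q(f):\Q(\psi)]>Cn^{p-2}$, then $L(f^\dagger/K,\chi,s)$ has a simple zero at $s=1$ for every $\chi$ of finite order at least $p^n$.
\end{introcor}

These results fall short of Conjecture~\ref{conj}. We do not know how to remove Assumption~(S), or how to treat characters $\chi$ of order smaller than that of $\psi$ (see Remark~\ref{rem:limits}). Moreover, Hida \cite{Hid} has shown that the degrees $[\Q(f):\Q(\psi)]$ are unbounded in a family without complex multiplication, but Corollary~\ref{corA} needs a rate of growth, which we do not prove. Nor do we treat the definite setting of \cite{CKL}.

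Let us describe the idea of the proof. By work of Liu--Wan--Xiao \cite{LWX} and Diao--Yao \cite{DY}, near the boundary of weight space the eigencurve breaks into branches indexed by a rational number $\alpha$, the Hida families being those with $\alpha=0$. Each branch carries a two-variable $p$-adic $L$-function $G_\alpha(T,S)$. An exceptional form on the branch forces $G_\alpha$ to vanish modulo $p$, to high order in $T$, along a curve $1+S=(1+T)^a$.

Coleman's operator $\theta$ \cite{Col1,Col2} identifies a fibre of one branch with a fibre of another, at a slightly different weight. Comparisons of this kind are known to make the slopes periodic; see \cite{LWX} and Bergdall--Pollack \cite{BP}, who use Atkin--Lehner theory. Our observation is that two branches with $p$-adically close indices are identified at points of \emph{two consecutive} conductors. Comparing the two identifications modulo $p^2$, we find that if $G_\alpha$ and $G_\beta$ both vanish along the curve, then so does $\partial G_\alpha/\partial S$. Repeating this bounds the number of branches on which vanishing can occur.

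The paper is organized as follows. Section~\ref{sec:hecke} recalls what we need about the eigencurve. Section~\ref{sec:heegner} relates Heegner points to values of $p$-adic modular functions, and Section~\ref{sec:L} constructs the functions $G_\alpha$. The material on Heegner points and their measures adapts constructions from \cite{BDP,Bra,CH,LZZ}; we give the proofs because our forms have arbitrary level at $p$. Section~\ref{sec:variation} contains the main argument, and Section~\ref{sec:applications} deduces Theorem~\ref{thmA} and Corollary~\ref{corA}.

\section{Hecke algebras near the boundary of weight space}\label{sec:hecke}

Let $W$ be the ring of Witt vectors of $\F:=\overline\F_p$, and let $v$ be the valuation with $v(p)=1$. Put $u:=1+p$. For $z\in\Z_p^\times$ write $z=\omega(z)\langle z\rangle$, with $\omega$ the Teichm\"uller character. Euler's function is denoted by $\varphi$.

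\subsection{Hecke algebras}\label{subsec:hecke}

Consider Katz's ring of generalized $p$-adic modular functions over $W$ of tame level $\Gamma_0(N)$. The group $\Z_p^\times$ acts on it, with $z\cdot g=z^k\varepsilon(z)g$ if $g$ has weight $k$ and nebentypus $\varepsilon$. We use the following standard facts (see \cite{Gou}).
\begin{itemize}
\item The invariants of $\Z_p^\times$ modulo $p^r$ are the functions on the ordinary locus of $X_0(N)$ over $W/p^r$.
\item For a continuous function $\phi$ on $\Z_p$, the operator sending $g=\sum a_jq^j$ to $g\otimes\phi:=\sum\phi(j)a_jq^j$ preserves the ring, and $z\cdot(g\otimes\phi)=(z\cdot g)\otimes\phi(z^2\,\cdot\,)$.
\end{itemize}

Let $V$ be the module of cuspidal elements on which $z\in\boldsymbol\mu_{p-1}$ acts as $z^2$. Then $V/p^rV$ embeds in $(W/p^r)[[q]]$, and it is a union of submodules $M$ of finite length that are stable under $\Z_p^\times$ and all Hecke operators. Here $T_\ell$ means $U_\ell$ when $\ell\mid Np$. For $g\in V$ put $[z]g:=z^{-2}(z\cdot g)$, and define
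\[
T_j^\dagger:=[\langle j\rangle^{-1/2}]\,T_j\qquad(p\nmid j).
\]
Let $\T(M)$ be the $W$-algebra generated by these operators on $M$, and let $\T$ be the inverse limit of the $\T(M)$ over all $r$ and $M$. It is a product of local rings $\T_\m$ with residue field $\F$.

\begin{lemma}\label{lem:F}
For $g\in V$, the series
\[
F(g):=\sum_{p\nmid j}j^{-1}a_1(T_j^\dagger g)\,q^j
\]
is the $q$-expansion of a function on the formal ordinary locus of $X_0(N)$ over $W$.
\end{lemma}

\begin{proof}
Work modulo $p^r$. For $s$ large we have
\[
F(g)=\sum_{b\in(\Z/p^s\Z)^\times}b^{-1}\bigl([\langle b\rangle^{-1/2}]g\bigr)\otimes\mathbf 1_{b+p^s\Z_p}.
\]
An element $z\in\Z_p^\times$ sends the term indexed by $b$ to the term indexed by $z^{-2}b$. The sum is therefore invariant.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $\ell:V\to W$ be a linear form such that, for every $r$, the congruence $F(g)\equiv0\pmod{p^r}$ implies $\ell(g)\equiv0\pmod{p^r}$. Then there is a unique $t\in\T$ with $\ell(g)=a_1(tg)$ for all $g\in V$.
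\end{lemma}

\begin{proof}
The pairing $\T(M)\times M\to W/p^r$ given by $(t,g)\mapsto a_1(tg)$ has trivial left kernel, because $a_j(tg)=a_1(tT_jg)$. By duality for modules of finite length, it identifies $\T(M)$ with the linear forms on $M$ that kill the right kernel. Since $F$ kills the right kernel, so does $\ell$. The resulting elements of the rings $\T(M)$ are compatible by uniqueness.
\end{proof}

\subsection{Branches of the eigencurve}\label{subsec:branches}

By a \emph{weight} we mean a continuous character $\kappa$ of $\Z_p^\times$ trivial on $\boldsymbol\mu_{p-1}$. A form has weight $\kappa$ if $[z]$ acts on it as $\kappa(z)$. Thus classical weight $k$ and nebentypus $\varepsilon$ correspond to $\kappa(z)=z^{k-2}\varepsilon(z)$. We use the coordinate
\[
T=\kappa(u)u-1,
\]
which is centred at weight one. The following is part of \cite[Thm.~1.2]{DY}; for definite quaternion algebras it was proved in \cite{LWX}.

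\begin{theorem}[Liu--Wan--Xiao, Diao--Yao]\label{thm:halo}
There is an integer $c\geqslant1$ such that, over the annulus $\cW:=\{0<v(T)<1/c\}$, the eigencurve of tame level $N$ is a disjoint union of pieces finite and flat over $\cW$. On each piece $v(a_p)=\alpha\, v(T)$ for a rational number $\alpha\geqslant0$, and only finitely many pieces have $\alpha$ below a given bound.
\end{theorem}

By Riesz theory \cite{Col3}, for each rational $\alpha\geqslant0$ we obtain a vector bundle on $\cW$ whose fibre at $T$ is the part of slope $\alpha v(T)$ in the overconvergent cusp forms of that weight. Extend scalars to $W[1/p]$. The sections of this bundle over an affinoid with algebra $A$ form a finitely generated, hence closed, submodule of $V\widehat\otimes A$. It is stable under the $T_j^\dagger$, and therefore under $\T$.

Fix a maximal ideal $\m$ of $\T$. We denote by $\cE_\alpha$ the direct summand of the bundle cut out by $\T_\m$, by $\cE_\alpha(T)$ its fibres, and by $d_\alpha$ its rank.

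\subsection{Comparison of branches}

Let $\theta=q\,d/dq$. We need the following result from \cite{Col1,Col2}.

\begin{theorem}[Coleman]\label{thm:coleman}
Let $h\geqslant1$ be an integer and let $\varepsilon$ be a finite order character of $\Z_p^\times$. For every $\sigma>0$, the operator $\theta^h$ is an isomorphism from the overconvergent forms of weight $1-h$, nebentypus $\varepsilon$ and slope $\sigma$ onto those of weight $1+h$, nebentypus $\varepsilon$ and slope $\sigma+h$. Moreover, overconvergent forms of weight $1+h$, nebentypus $\varepsilon$ and slope less than $h$ are classical.
\end{theorem}

The surjectivity holds because the cokernel of $\theta^h$ is a de Rham cohomology group of the ordinary locus, on which the slopes of $U_p$ lie in $[0,h]$. Note also that overconvergent forms of positive slope vanish at the cusps of the ordinary locus.

\begin{proposition}\label{prop:theta}
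Let $\zeta$ be a root of unity of order $p^s$ with $\varphi(p^s)>c$, let $h$ be a positive multiple of $p-1$, and let $\alpha>0$. Then there is an isomorphism of $\T$-modules
\[
\cE_\alpha(\zeta u^{-h}-1)\simeq\cE_{\alpha+h\varphi(p^s)}(\zeta u^{h}-1).
\]
\end{proposition}

\begin{proof}
Let $\psi$ be the character of $p$-power order with $\psi(u)=\zeta$. The points $T=\zeta u^{\pm h}-1$ have valuation $1/\varphi(p^s)$, and they correspond to weight $1\pm h$ and nebentypus $\psi\omega$. By Theorem~\ref{thm:coleman}, $\theta^h$ is an isomorphism between the two fibres. We have
\[
T_j\theta^h=j^h\theta^hT_j,\qquad[\langle j\rangle^{-1/2}]\theta^h=\langle j\rangle^{-h}\theta^h[\langle j\rangle^{-1/2}].
\]
As $\omega^h=1$, the continuous operator $\theta^h$ commutes with every $T_j^\dagger$, and hence with $\T$.
\end{proof}

In particular, $d_\alpha$ is a periodic function of $\alpha>0$. So the $\alpha$ with $d_\alpha>0$ lie in finitely many classes modulo $\Z$, and
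\[
d(\m):=\max_\alpha d_\alpha
\]
is finite. For the same reason, only finitely many $\m$ have $d(\m)>0$.

\begin{remark}
If $d(\m)>0$, then $d_\alpha>0$ for some $\alpha>0$. Indeed, an ordinary eigenform of weight two and nebentypus $\psi\neq1$ has the same eigenvalues for $\T$ as its Atkin--Lehner transform at $p$, which has slope $1$. Periodicity and the last assertion of Theorem~\ref{thm:coleman} then give $\#\cH(\m,\psi)\asymp p^n$.
\end{remark}

\section{Heegner points}\label{sec:heegner}

\subsection{Measures attached to CM points}

Let $H_{p^m}$ be the ring class field of $K$ of conductor $p^m$, and put $\mathcal G_m:=\Gal(H_{p^m}/K)$ and $\mathcal G_\infty:=\varprojlim\mathcal G_m$. Choose an ideal $\mathfrak N$ with $\cO_K/\mathfrak N\simeq\Z/N\Z$ and an elliptic curve $E$ with complex multiplication by $\cO_K$. Let $x_0:=(E,E[\mathfrak N])\in X_0(N)$.

Since $p$ splits in $K$, the curve $E$ is the canonical lift of its ordinary reduction. Let $t$ be a Serre--Tate coordinate on the deformation space of this reduction over $W$ (see \cite{Kat}). Fix a compatible system $(\zeta_{p^m})$ of primitive $p^m$-th roots of unity, and let $x_m$ be the point with $t=\zeta_{p^m}$. It is a Heegner point of conductor $p^m$, defined over $H_{p^m}$. The subgroup $\Gal(H_{p^\infty}/H_1)$ is the inertia group at the chosen prime above $p$. We identify it with $\Z_p^\times$ in such a way that $b\in\Z_p^\times$ sends $x_m$ to the point $t=\zeta_{p^m}^b$.

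Choose ideals $\mathfrak a_i$ prime to $Np$ which represent the class group of $K$, and let $\sigma_i\in\mathcal G_\infty$ be their Artin symbols. The isogeny $E\to E/E[\mathfrak a_i]$ has degree prime to $p$, so it identifies the two deformation spaces. This gives a Serre--Tate coordinate $t_i$ around $x_0^{\sigma_i}$ with
\[
t_i(x_m^{\sigma_ib})=\zeta_{p^m}^b\qquad(b\in\Z_p^\times).
\]

Let $F$ be a function on the formal ordinary locus, over $W$ or a finite extension of $W$. Write its expansion around $x_0^{\sigma_i}$ as $\int_{\Z_p}t_i^y\,d\nu_i(y)$, and define a measure $\mu_F$ on $\mathcal G_\infty$ by
\[
\int\phi\,d\mu_F:=\sum_i\int_{\Z_p^\times}\phi(\sigma_iy^{-1})\,d\nu_i(y).
\]

\begin{lemma}\label{lem:gauss}
Let $\chi$ be a character of $\mathcal G_\infty$ of conductor $p^m$, with $m\geqslant1$. Then
\[
\sum_{\sigma\in\mathcal G_m}\chi(\sigma)F(x_m^\sigma)=\mathfrak g(\chi)\int\chi\,d\mu_F,
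\qquad\text{where}\quad\mathfrak g(\chi):=\sum_{b\in(\Z/p^m\Z)^\times}\chi(b)\zeta_{p^m}^b\neq0.
\]
\end{lemma}

\begin{proof}
The left-hand side equals $\sum_i\chi(\sigma_i)\int\sum_b\chi(b)\zeta_{p^m}^{by}\,d\nu_i(y)$. The inner sum is $\mathfrak g(\chi)\chi(y^{-1})$ if $y$ is a unit, and it is zero otherwise.
\end{proof}

\subsection{Logarithms of Heegner points}

Let $f\in\cH(\m,\psi)$ with $\psi$ of order $p^n$, and put $X:=X_0(Np^{2n+2})$. The canonical subgroup embeds the ordinary locus of $X_0(N)$ in $X$. Let $y_m\in X$ be the image of $x_m$. The connected part of the $p$-divisible group of $x_m^\sigma$ is determined by the action of $K$. Hence $y_m$ is defined over $H_{p^m}$, and $y_m^\sigma$ is the image of $x_m^\sigma$ for all $\sigma\in\mathcal G_m$.

Put $\omega_f:=f^\dagger\,dq/q$, and let $\log_{\omega_f}$ be the corresponding $p$-adic logarithm on the Jacobian of $X$.

\begin{lemma}\label{lem:log}
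For every point $x$ of the ordinary locus, $F(f)(x)=\log_{\omega_f}(x-\infty)$.
\end{lemma}

\begin{proof}
On $q$-expansions we see that $dF(f)=\omega_f$. On an open disc, the abelian integral is an analytic primitive of $\omega_f$ (see \cite[\S3]{KRZ}). So the difference $\delta$ of the two sides is constant on each residue disc.

Let $x^{(1)},\dots,x^{(p)}$ be the quotients of $x$ by its non-canonical subgroups of order $p$. Both $F(f)$ and $\omega_f$ are killed by $U_p$, and so $\sum_i\delta(x^{(i)})=0$. The points $x^{(i)}$ all lie in one residue disc, namely the one that Frobenius sends to the disc of $x$. Thus $\delta$ vanishes on that disc. Every residue disc arises in this way.
\end{proof}

We use the Gross--Zagier formula in the following form, which follows from \cite[Thm.~1.2]{YZZ} and the positivity of the N\'eron--Tate height. Since all primes dividing $Np$ split in $K$, the relevant Shimura curves are the modular curves.

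\begin{theorem}[Gross--Zagier, Yuan--Zhang--Zhang]\label{thm:GZ}
Let $\chi\neq1$ be a character of $\mathcal G_m$, and suppose that $L'(f^\dagger/K,\chi,1)=0$. Then the class of $\sum_{\sigma\in\mathcal G_m}\chi(\sigma)y_m^\sigma$ in ${\rm Jac}(X)(H_{p^m})\otimes\overline\Q$ has trivial projection to the eigenspace of $f^\dagger$ for the Hecke operators prime to $Np$. Moreover, $L'((f^\dagger)^\tau/K,\chi^\tau,1)=0$ for all $\tau\in\Gal(\overline\Q/\Q)$.
\end{theorem}

\section{Anticyclotomic $p$-adic $L$-functions}\label{sec:L}

\subsection{The $p$-adic $L$-function over the Hecke algebra}

Fix a topological generator $\gamma$ of $\Gamma$, and identify $W[[\Gamma]]$ with $W[[S]]$ by $\gamma=1+S$. For $g\in V$, the push-forward of $\mu_{F(g)}$ to $\Gamma$ is a power series in $S$. Each of its coefficients is a linear form in $g$ that satisfies the hypothesis of Lemma~\ref{lem:dual}.

\begin{definition}\label{def:L}
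Let $\cL(S)\in\T[[S]]$ be the power series such that $a_1(\cL(S)g)$ is the push-forward of $\mu_{F(g)}$ to $\Gamma$ for every $g\in V$. Let $\lambda(\m)\in\Z_{\geqslant0}\cup\{\infty\}$ be the order in $S$ of its reduction $\bar\cL(S)\in\F[[S]]$ modulo $\m$.
\end{definition}

For an eigenform $f$ we write $\cL(f,S)$ for the specialization of $\cL(S)$. If $f$ is a newform of weight two and level $N$, this is, up to normalization, the square-root $p$-adic $L$-function of \cite{BDP,Bra,CH}. The finiteness of $\lambda(\m)$ amounts to the vanishing of its $\mu$-invariant, for which see \cite{Hsi}. For us it is part of Assumption~(S).

\begin{proposition}\label{prop:vanish}
Let $f\in\cH(\m,\psi)$, and let $\chi$ be a finite order character of $\Gamma$ ramified at $p$. If $L'(f^\dagger/K,\chi,1)=0$, then
\[
\cL(f,\chi(\gamma)-1)=\cL(f,\chi(\gamma)^{-1}-1)=0.
\]
\end{proposition}

\begin{proof}
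Let $p^m$ be the conductor of $\chi$. By Lemmas~\ref{lem:gauss} and~\ref{lem:log},
\[
\mathfrak g(\chi)\,\cL(f,\chi(\gamma)-1)=\log_{\omega_f}\Bigl(\sum_{\sigma\in\mathcal G_m}\chi(\sigma)y_m^\sigma\Bigr),
\]
and this vanishes by Theorem~\ref{thm:GZ}. The same applies to $\chi^{-1}$, since $\chi$ and $\chi^{-1}$ have the same Rankin--Selberg $L$-function.
\end{proof}

\subsection{Two-variable $p$-adic $L$-functions on the branches}

Let $\cA$ be the ring of analytic functions on $\cW$ over $W[1/p]$ that are bounded by $1$. It consists of the series $g=\sum_{i\in\Z}a_iT^i$ with
\[
a_i\in W\ \text{ for all }i,\qquad v(a_i)\geqslant|i|/c\ \text{ for }i<0.
\]
The coefficients of negative index are divisible by $p$. Reducing the coefficients therefore gives a ring homomorphism $\cA\to\F[[T]]$, written $g\mapsto\bar g$. We denote by $\ord(g)$ the order of $\bar g$ in $T$.

For each rational $\alpha\geqslant0$, define
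\[
G_\alpha(T,S):=\det\bigl(\cL(S)\mid\cE_\alpha\bigr).
\]

\begin{proposition}\label{prop:G}\hfill
\begin{enumerate}
\item We have $G_\alpha\in\cA[[S]]$ and $\bar G_\alpha(0,S)=\bar\cL(S)^{d_\alpha}$.
\item If $f$ is an eigenform in $\cE_\alpha(T_0)$, then $\cL(f,S)$ divides $G_\alpha(T_0,S)$ in $\cO_{\mathbf C_p}[[S]]$.
\item For $\zeta$, $s$, $h$ and $\alpha>0$ as in Proposition~\ref{prop:theta}, we have
\begin{equation}\label{eq:theta}
G_{\alpha+h\varphi(p^s)}(\zeta u^h-1,S)=G_\alpha(\zeta u^{-h}-1,S).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Put the action of $\T_\m$ on a fibre $\cE_\alpha(T_0)$ in triangular form. Each diagonal character is the system of eigenvalues of some eigenvector, which we may scale to have an integral $q$-expansion with nonzero reduction. So the character takes values in $\cO_{\mathbf C_p}$ and reduces to the map $\T_\m\to\F$. As $G_\alpha(T_0,S)$ is the product of the images of $\cL(S)$ under these characters, (1) and (2) follow. Part (3) follows from Proposition~\ref{prop:theta}.
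\end{proof}

\section{Variation with the slope}\label{sec:variation}

\subsection{Bounded functions on the annulus}

Let $T_0\in\cW$ satisfy $v(T_0)=1/\phi$ for an integer $\phi>c$. At such a point we use the valuation $w:=\phi\cdot v$, for which $w(T_0)=1$ and $w(p)=\phi$.

\begin{lemma}\label{lem:A}
Let $g\in\cA$.
\begin{enumerate}
\item We have $\min\{w(g(T_0)),\phi-c\}=\min\{\ord(g),\phi-c\}$.
\item If $\ord(g)\geqslant M$, then $g=T^Mg_1+pT^{-c}g_2$ with $g_1,g_2\in\cA$.
\item If $\ord(g)\geqslant2\phi$ and $T_1\equiv T_0\pmod p$, then $w(g(T_1)-g(T_0))\geqslant2\phi-c-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=\sum a_iT^i$. For $i<0$ we have
\[
w(a_iT_0^i)\geqslant\phi\lceil|i|/c\rceil-|i|\geqslant\phi-c.
\]
The terms with $i\geqslant0$ and $p\mid a_i$ have valuation at least $\phi$. The remaining terms have the distinct valuations $i$, the least of which is $\ord(g)$. This proves (1).

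For (2), take $g_1=\sum_{i\geqslant M}a_iT^{i-M}$ and $g_2=\sum_{i<M}p^{-1}a_iT^{i+c}$.

For (3), apply (2) with $M=2\phi$. The first summand has valuation at least $2\phi$ at both points. The second has valuation at least $\phi-c$ on the open disc of radius $|T_0|$ around $T_0$. By the Schwarz lemma, the difference of its values at $T_1$ and $T_0$ has valuation at least $(\phi-c)+(\phi-1)$.
\end{proof}

\subsection{Passing to the derivative}

Put $\partial:=(1+S)\,\partial/\partial S$. For $a\in\Z_p^\times$ and $i\geqslant0$, define
\[
g_{\alpha,i}^{a}(T):=(\partial^iG_\alpha)\bigl(T,(1+T)^a-1\bigr)\in\cA.
\]
The following is the key result of the paper.

\begin{proposition}\label{prop:key}
Let $r\geqslant1$ satisfy $\varphi(p^r)>c$. Let $\alpha>0$, and let $\beta=\alpha+h_0\varphi(p^{r+1})$, where $h_0$ is a positive multiple of $p-1$ that is prime to $p$. If
\[
\ord(g^a_{\alpha,i})\geqslant2\varphi(p^{r+1})\quad\text{and}\quad\ord(g^a_{\beta,i})\geqslant2\varphi(p^{r+1}),
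\]
then
\[
\ord(g^a_{\alpha,i+1})\geqslant\varphi(p^r)-2c.
\]
\end{proposition}

\begin{proof}
We drop $a$ from the notation. By Lemma~\ref{lem:A}(2), we may write
\begin{equation}\label{eq:D}
g_{\beta,i}-g_{\alpha,i}=T^{2\varphi(p^{r+1})}D_1+pT^{-c}D,\qquad D_1,D\in\cA.
\end{equation}

Let $(s,h)$ be either of the pairs $(r,ph_0)$ and $(r+1,h_0)$. In both cases $\beta=\alpha+h\varphi(p^s)$. Let $\zeta$ have order $p^s$, and put
\[
\phi:=\varphi(p^s),\qquad T_\pm:=\zeta u^{\pm h}-1,\qquad S_\pm:=(1+T_\pm)^a-1.
\]
Then $1+S_+=(1+S_-)u^{2ah}$. Apply $\partial^i$ to \eqref{eq:theta}, evaluate at $S_+$, and expand around $S_-$. Since the power series $(\partial^iG_\alpha)(T_-,S)$ has integral coefficients, we get
\[
g_{\beta,i}(T_+)=(\partial^iG_\alpha)(T_-,S_+)\equiv g_{\alpha,i}(T_-)+(u^{2ah}-1)\,g_{\alpha,i+1}(T_-)\pmod{p^2}.
\]
By Lemma~\ref{lem:A}(3), replacing $T_+$ by $T_-$ on the left introduces an error of valuation $w\geqslant2\phi-c-1$. We now insert \eqref{eq:D} and multiply by $T_-^c/p$. This gives
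\begin{equation}\label{eq:main}
w\Bigl(D(T_-)-\frac{u^{2ah}-1}{p}\,T_-^c\,g_{\alpha,i+1}(T_-)\Bigr)\geqslant\phi-1.
\end{equation}

Take first $(s,h)=(r,ph_0)$. Then $(u^{2ah}-1)/p$ is divisible by $p$, so $w(D(T_-))\geqslant\varphi(p^r)-1$. By Lemma~\ref{lem:A}(1),
\[
\ord(D)\geqslant\varphi(p^r)-c.
\]

Take next $(s,h)=(r+1,h_0)$. By the last inequality and Lemma~\ref{lem:A}(1), at the new point $T_-$ we have $w(D(T_-))\geqslant\varphi(p^r)-c$. This time $(u^{2ah}-1)/p$ is a unit, because $2ah_0$ is a unit. So \eqref{eq:main} gives $w(g_{\alpha,i+1}(T_-))\geqslant\varphi(p^r)-2c$. A final application of Lemma~\ref{lem:A}(1) completes the proof.
\end{proof}

For the rest of this section we suppose that Assumption~(S) holds, and we put $d:=d(\m)$ and $e:=\lfloor\lambda(\m)d/2\rfloor$. Thus $e<p$. The next lemma shows that Proposition~\ref{prop:key} cannot be applied indefinitely.

\begin{lemma}\label{lem:stop}
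For every $\alpha\geqslant0$ and $a\in\Z_p^\times$, at least one of the functions $g_{\alpha,i}^{\pm a}$ with $0\leqslant i\leqslant e$ has order less than $2e+2$.
\end{lemma}

\begin{proof}
Suppose not, and work in $\F[[T,S]]$. Put $Y_\pm:=1+S-(1+T)^{\pm a}$. We have
\[
(1+S)^i(\partial/\partial S)^i=\partial(\partial-1)\cdots(\partial-i+1),
\]
and $i!$ is invertible for $i\leqslant e$. Taylor's formula therefore gives
\[
\bar G_\alpha\in(T^{2e+2},Y_+^{e+1})\cap(T^{2e+2},Y_-^{e+1}).
\]
Write $\bar G_\alpha\equiv Y_+^{e+1}H\pmod{T^{2e+2}}$. The element $(Y_+-Y_-)^{2e+1}$ lies in the ideal $(Y_+^{e+1},Y_-^{e+1})$, and hence
\[
(Y_+-Y_-)^{2e+1}H\in(T^{2e+2},Y_-^{e+1}).
\]
Now $Y_+-Y_-$ is $T$ times a unit, and $\F[[T,S]]/(Y_-^{e+1})$ is free over $\F[[T]]$. It follows that $H\in(T,Y_-^{e+1})$. Setting $T=0$, we find that $S^{2e+2}$ divides $\bar G_\alpha(0,S)$. But by Proposition~\ref{prop:G}(1) this series has order $\lambda(\m)d_\alpha\leqslant2e+1$.
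\end{proof}

\subsection{Counting branches}

Fix an integer $r_0$ with $p^{r_0-1}\geqslant\max\{2c,2e+2\}$. For $r\geqslant r_0$ we then have $\varphi(p^r)-2c\geqslant p^{r-1}$.

\begin{theorem}\label{thm:count}
There is a constant $C$ such that, for all $n\geqslant r_0$ and all $a\in\Z_p^\times$, the number of $\alpha\in[0,\varphi(p^n)]$ with
\[
\ord(g_{\alpha,0}^{a})\geqslant p^{n-1}\quad\text{and}\quad\ord(g_{\alpha,0}^{-a})\geqslant p^{n-1}
\]
is at most $Cn^{e-1}$.
\end{theorem}

\begin{proof}
If $e=0$, there is no such $\alpha$ by Lemma~\ref{lem:stop}. So assume $e\geqslant1$, in which case we may discard $\alpha=0$. If $d_\alpha=0$ then $G_\alpha=1$, so the $\alpha$ in question lie in finitely many classes modulo $(p-1)^2\Z$. Fix one class, and write its positive elements as
\[
\alpha(\nu)=\alpha_0+(p-1)^2\nu\qquad(\nu\in\Z_{\geqslant0}).
\]
For $0\leqslant i\leqslant e$ and $m\geqslant0$, let $Z_i(m)$ be the set of $\nu$ such that
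\[
\ord(g_{\alpha(\nu),j}^{\pm a})\geqslant p^m\quad\text{for both signs and all }0\leqslant j\leqslant i.
\]
Let $N_i(m)$ be the number of residue classes modulo $p^m$ that meet $Z_i(m)$. By Lemma~\ref{lem:stop},
\begin{equation}\label{eq:base}
N_e(m)=0\qquad(m\geqslant r_0-1).
\end{equation}

Let $i<e$ and $r_0\leqslant r\leqslant m-2$. Suppose that $\nu<\nu'$ lie in $Z_i(m)$ and that $v(\nu'-\nu)=r$. Then $\alpha(\nu')-\alpha(\nu)=h_0\varphi(p^{r+1})$, where $h_0$ is a positive multiple of $p-1$ prime to $p$. Moreover $p^m\geqslant2\varphi(p^{r+1})$. Proposition~\ref{prop:key}, applied to $a$ and to $-a$, shows that
\[
\nu\in Z_{i+1}(r-1).
\]

Let $n_r$ be the number of classes modulo $p^r$ that meet $Z_i(m)$. We have just seen that if such a class contains two elements of $Z_i(m)$ that are incongruent modulo $p^{r+1}$, then it meets $Z_{i+1}(r-1)$. At most $pN_{i+1}(r-1)$ classes modulo $p^r$ meet this last set. Hence
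\[
n_{r+1}\leqslant n_r+p^2N_{i+1}(r-1)\qquad(r_0\leqslant r\leqslant m-2).
\]
Together with $n_{r_0}\leqslant p^{r_0}$ and $n_m\leqslant p\,n_{m-1}$, this gives
\[
N_i(m)\leqslant p^{r_0+1}+p^3\sum_{r=r_0}^{m-2}N_{i+1}(r-1).
\]
By \eqref{eq:base}, $N_{e-1}(m)$ is bounded. Descending induction on $i$ gives $N_0(m)=O(m^{e-1})$, with a constant independent of $a$.

Finally, the $\nu$ with $\alpha(\nu)\leqslant\varphi(p^n)$ are distinct modulo $p^{n-1}$. So at most $N_0(n-1)$ of them lie in $Z_0(n-1)$.
\end{proof}

\section{Applications to nonvanishing}\label{sec:applications}

We first dispose of the characters whose order exceeds that of the nebentypus. This only requires the Weierstrass preparation theorem.

\begin{lemma}\label{lem:large}
Suppose that $\m$ satisfies Assumption~{\rm(S)}. If $n$ is large, $\psi$ has order $p^n$, and $\chi$ has finite order greater than $p^n$, then $L'(f^\dagger/K,\chi,1)\neq0$ for every $f\in\cH(\m,\psi)$.
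\end{lemma}

\begin{proof}
Take $n$ so large that $\varphi(p^n)>c$ and that every character of $\Gamma$ of order at least $p^n$ is ramified at $p$. Put $\zeta:=\psi(u)$ and $T_0:=\zeta u-1$. Then $f\in\cE_\alpha(T_0)$ for some $\alpha$. By Proposition~\ref{prop:G}, the series $G_\alpha(T_0,S)\in W[\zeta][[S]]$ has exactly $\lambda(\m)d_\alpha<2p$ zeros in the open unit disc, counted with multiplicity.

If $L'(f^\dagger/K,\chi,1)=0$, then by Proposition~\ref{prop:vanish} this series vanishes at $\chi(\gamma)^{\pm1}-1$. It then vanishes at the conjugates $\chi(\gamma)^{\pm b}-1$ with $b\equiv1\pmod{p^n}$. There are at least $2p$ of these, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Enlarging $C$, we may assume that $n\geqslant r_0$ and that $n$ is as large as in the proof of Lemma~\ref{lem:large}. By that lemma we may also assume that $\chi$ has order exactly $p^n$. With $\zeta=\psi(u)$, we then have $\chi(\gamma)=\zeta^a$ for some $a\in\Z_p^\times$. Put $T_0:=\zeta u-1$, so that
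\[
(1+T_0)^{\pm a}\equiv\chi(\gamma)^{\pm1}\pmod p.
\]

Let $f\in\cH(\m,\psi)$ be a form whose $L$-function does not have a simple zero at $s=1$. As the sign is $-1$, we have $L'(f^\dagger/K,\chi,1)=0$. The conductor of $\psi$ is the $p$-part of the level of $f$, so $a_p(f)\overline{a_p(f)}=p$, and the slope of $f$ lies in $[0,1]$. Thus $f\in\cE_\alpha(T_0)$ for some $\alpha\in[0,\varphi(p^n)]$.

By Propositions~\ref{prop:vanish} and~\ref{prop:G}(2), the series $G_\alpha(T_0,S)$ vanishes at $\chi(\gamma)^{\pm1}-1$. Hence $g^{\pm a}_{\alpha,0}(T_0)\equiv0\pmod p$, and Lemma~\ref{lem:A}(1) gives
\[
\ord(g_{\alpha,0}^{\pm a})\geqslant\varphi(p^n)-c\geqslant p^{n-1}.
\]
By Theorem~\ref{thm:count} there are $O(n^{e-1})$ such $\alpha$. Each of them accounts for at most $d(\m)$ normalized eigenforms.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corA}]
Enlarging $C$, we may again assume that $n$ is large. Suppose that $L'(f^\dagger/K,\chi,1)=0$. By Lemma~\ref{lem:large}, $\chi$ has order $p^n$, so it is fixed by every $\tau\in\Gal(\overline\Q/\Q(\psi))$. For such $\tau$ we have $(f^\dagger)^\tau=(f^\tau)^\dagger$. By Theorem~\ref{thm:GZ}, the $[\Q(f):\Q(\psi)]$ conjugates $f^\tau$ are therefore all exceptions in Theorem~\ref{thmA} for the pair $(\psi,\chi)$. They belong to the finitely many $\m$ with $d(\m)>0$, and each of these has $e\leqslant p-1$. Summing the bounds of Theorem~\ref{thmA} gives $[\Q(f):\Q(\psi)]=O(n^{p-2})$.
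\end{proof}

\begin{remark}\label{rem:limits}
The two restrictions in Theorem~\ref{thmA} have the same source: an exceptional form only tells us about $G_\alpha$ modulo $p$, and Proposition~\ref{prop:key} is a statement about first derivatives. If $\chi$ has smaller order than $\psi$, then $p\mid a$, and the factor $(u^{2ah}-1)/p$ in \eqref{eq:main} is never a unit. If Assumption~(S) fails, we cannot exclude that $\bar G_\alpha$ is divisible by $(Y_+Y_-)^p$, in which case every $g^{\pm a}_{\alpha,i}$ vanishes modulo $p$.
\end{remark}

\end{document}
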